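\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up in a dyadic model]{An inviscid dyadic model of turbulence:
blow-up by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Cheskidov, Friedlander and
Pavlovi\'c that every solution of the forced inviscid dyadic model blows up
in finite time in the $H^{5/6}$ norm. The proof is a maximum principle for
finitely many partial sums, each linear in the solution. It needs no energy
estimate and no sign condition. It improves the stated bound on the blow-up
time and shows that the norm is not even square integrable in time.
\end{abstract}

\maketitle

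\section{Introduction}

The theories of Kolmogorov \cite{K} and Onsager \cite{O} predict that in
turbulent solutions of the three-dimensional Euler equations
\[
\frac{\partial v}{\partial t}+(v\cdot\nabla)v+\nabla p=0,
\qquad \nabla\cdot v=0,
\]
energy cascades to arbitrarily small scales. Shell models isolate this
mechanism by keeping one amplitude for each octave of frequencies. We
consider the dyadic model
\begin{equation}\label{model}
\begin{split}
\frac{da_j}{dt}&=\lambda^{j-1}a_{j-1}^2-\lambda^ja_ja_{j+1},\qquad j>0,\\
\frac{da_0}{dt}&=-a_0a_1+f_0,
\end{split}
\end{equation}
with $\lambda=2^{5/2}$ and a constant force $f_0>0$. The relevant norms are
\[
\|a\|_{l^2}=\Big(\sum_{j=0}^\infty a_j^2\Big)^{1/2},\qquad
\|a\|_{H^s}=\Big(\sum_{j=0}^\infty 2^{2sj}a_j^2\Big)^{1/2}.
\]
The system has the fixed point
\begin{equation}\label{fix}
\bar a_j=\lambda^{\frac16-\frac j3}\sqrt{f_0},
\end{equation}
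which belongs to $H^s$ exactly when $s<5/6$.

Blow-up for the unforced model was found by Katz and Pavlovi\'c \cite{KP}
and studied further in \cite{FP}, \cite{KZ} and \cite{JL}, in each case above
the exponent $5/6$. A survey is given in \cite{CDF}, and recent work on
related models is described in \cite{CDP}. For the forced model, Cheskidov,
Friedlander and Pavlovi\'c \cite{CFP} reached the exponent $5/6$ itself.
They deduced blow-up from a nonlinear stability estimate for \eqref{fix}.

Here we prove their theorem without a stability estimate. After rescaling,
the inequality $2xy\le x^2+y^2$ makes the equations telescope. We then
differentiate the largest of finitely many partial sums. The results are
as follows.

\begin{itemize}
\item[(a)] Every solution blows up in $H^{5/6}$ at a time
$t^*\le\sqrt2\,f_0^{-1}\|a(0)-\bar a\|_{l^2}$. The theorem of \cite{CFP} is
this statement with $2$ in place of $\sqrt2$.

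\item[(b)] The $H^{5/6}$ norm is not square integrable on $[0,T]$ once $T$
exceeds this bound.

\item[(c)] For nonnegative data one can also take $t^*<2/\sqrt{f_0}$,
whatever their size.

\item[(d)] For every solution, the time-averaged energy in any two adjacent
shells obeys a lower bound with Kolmogorov's exponent $5/3$.
\end{itemize}

\subsection*{Organization of the paper}
Section~\ref{s:model} rescales the model. Section~\ref{s:known} describes
the earlier proofs and the ideas that we borrow. Section~\ref{s:fix}
records the uniqueness of the fixed point, for completeness.
Statements (a)--(c) are proved in Section~\ref{s:main}, which depends only on
Section~\ref{s:model}. Statement (d) is discussed in Section~\ref{s:kolm}.

\section{The model in rescaled variables}\label{s:model}

We use the same notion of solution as \cite{CFP}.

\begin{defn}
A solution of \eqref{model} on $I=[0,T]$ or $I=[0,\infty)$ is a function
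$a:I\to l^2$ whose components belong to $C^1(I)$ and satisfy \eqref{model}.
It is regular on an interval if $\|a(t)\|_{H^{5/6}}$ is bounded there.
\end{defn}

Let $\epsilon=f_0\bar a_0$. By \eqref{fix},
$\lambda^j\bar a_j^2\bar a_{j+1}=\epsilon$ for all $j\ge0$. Put
\[
u_j=\frac{a_j}{\bar a_j},\qquad \tau_j=\frac{\bar a_j^2}{\epsilon}
\qquad(j\ge0),\qquad\qquad u_{-1}=1.
\]
Multiplied by $\bar a_j/\epsilon$, the $j$-th equation of \eqref{model} reads
\begin{equation}\label{usystem}
\tau_j\frac{du_j}{dt}=u_{j-1}^2-u_ju_{j+1},\qquad j\ge0.
\end{equation}
Thus the force has become the boundary value $u_{-1}=1$. The critical norm is
\begin{equation}\label{norm}
\|a\|_{H^{5/6}}^2=\bar a_0^2\sum_{j=0}^\infty u_j^2.
\end{equation}

\section{Global existence and earlier blow-up results}\label{s:known}

Every $a(0)\in l^2$ gives rise to at least one solution on $[0,\infty)$
\cite[Theorem~3.2]{CFP2}. The theorem that we shall reprove is the following.

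\begin{thm}[{\cite[Theorem 5.2]{CFP}}]\label{t:CFP}
Let $f_0=\lambda^{-1/3}$, and let $a(t)$ be a solution of \eqref{model} on
$[0,\infty)$. Then $\limsup_{t\to t^*}\|a(t)\|_{H^{5/6}}=\infty$ for some
\[
0\le t^*\le2\lambda^{1/3}\|a(0)-\bar a\|_{l^2}.
\]
\end{thm}

The proof in \cite{CFP} derives the equations for $a-\bar a$, computes the
truncated energy of this perturbation, and rearranges the result into a sum
of squares and three boundary terms. The limit of the boundary terms is then
evaluated on regular solutions (see Remark~\ref{r:energy}). A second proof,
for nonnegative data, uses the fact that $\bar a$ is a global attractor. It
shows that $\|a\|_{H^{5/6}}^3$ is not locally integrable
\cite[Corollary~4.6]{CFP2}.

The argument closest to ours is that of Jeong and Li \cite{JL}, which was
adapted to a forced system in \cite{DF}. They add all the equations with
geometric weights, estimate the products by the Cauchy--Schwarz inequality,
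and obtain a Riccati inequality for one linear functional. In the present
scaling this gives blow-up for $s>5/6$, but the coefficient in their Riccati
inequality vanishes at $s=5/6$.

We take from \cite{JL} the idea of summing the equations themselves, and use
it with exactly the critical weights. The square that we discard in doing so
also appears in the energy computation of \cite{CFP}. In place of the
Riccati inequality we use a maximum principle for partial sums. This is a
discrete version of the classical passage from the Burgers equation to the
equation for its primitive \cite{H}. A Burgers equation with a boundary
condition was proposed as a continuous model of the cascade in \cite{CFS}.

\section{Uniqueness of the fixed point}\label{s:fix}

The next statement is \cite[Theorem~4.1]{CFP} with the choice of sign made
explicit. Its proof condenses the one given there.

\begin{thm}
The fixed points of \eqref{model} in $l^2$ are $\bar a$ and $-\bar a$.
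In particular, $\bar a$ is the only nonnegative one.
\end{thm}

\begin{proof}
The fixed point equations are $u_ju_{j+1}=u_{j-1}^2$ for $j\ge0$. Both $\bar a$
and $-\bar a$ satisfy them. Conversely, since $u_{-1}=1$, these equations
imply that no $u_j$ vanishes. The ratios $r_j=u_j/u_{j-1}$ satisfy $r_0=u_0$
and $r_{j+1}=r_j^{-2}$. Hence
\[
u_j=u_0^{m_j},\qquad m_j=\sum_{i=0}^j(-2)^i=\frac{1-(-2)^{j+1}}3.
\]
If $|u_0|\ne1$, then $|u_j|$ grows doubly exponentially along the even or the
odd indices, so $a_j=\bar a_ju_j$ is unbounded. Therefore $u_0=\pm1$. Every
$m_j$ is odd, so $a=\pm\bar a$.
\end{proof}

\section{Behaviour of arbitrary solutions}\label{s:main}

Write $x_+=\max(x,0)$, and associate with the initial datum the time
\begin{equation}\label{T0}
T_0=\sum_{j=0}^\infty\tau_j\big(1-u_j(0)\big)_+
=\frac1\epsilon\sum_{j=0}^\infty\bar a_j\big(\bar a_j-a_j(0)\big)_+.
\end{equation}

\begin{thm}\label{t:shell}
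Every solution of \eqref{model} on $[0,T]$ satisfies
\begin{equation}\label{shell}
\int_0^T\Big(u_n^2+\frac12u_{n+1}^2\Big)\,dt\ge T-T_0
\qquad\text{for all }n\ge0.
\end{equation}
\end{thm}

\begin{proof}
Let $F_j=u_j^2+\frac12u_{j+1}^2$ for $j\ge-1$. Since
$u_ju_{j+1}\le\frac12u_j^2+\frac12u_{j+1}^2$, equation \eqref{usystem} gives
\begin{equation}\label{flux}
\tau_j\frac{du_j}{dt}\ge F_{j-1}-F_j.
\end{equation}
Fix $n$ and define
\[
S_k(t)=\sum_{j=k}^n\tau_j\big(1-u_j(t)\big),\qquad
M(t)=\max_{0\le k\le n+1}S_k(t),
\]
where $S_{n+1}=0$. Then $M$ is Lipschitz, $M\ge0$, and $M(0)\le T_0$.

Let $t\in(0,T)$ be a point where $M$ is differentiable, and choose $k$ with
$S_k(t)=M(t)$. Then $u_{k-1}(t)\ge1$. For $k=0$ this is the boundary value,
and for $k\ge1$ it follows from
\[
\tau_{k-1}\big(1-u_{k-1}(t)\big)=S_{k-1}(t)-S_k(t)\le0.
\]
In particular $F_{k-1}(t)\ge1$. The function $M-S_k$ has a minimum at $t$, so
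summing \eqref{flux} over $k\le j\le n$ yields
\[
M'(t)=S_k'(t)\le F_n(t)-F_{k-1}(t)\le F_n(t)-1.
\]
(If $k=n+1$, the first inequality reads $0\le0$.) Integrating, we obtain
\[
0\le M(T)\le T_0+\int_0^TF_n\,dt-T.\qedhere
\]
\end{proof}

\subsection{Blow-up in finite time}

The right hand side of \eqref{shell} does not depend on $n$, so it remains
only to sum over the shells.

\begin{thm}\label{t:main}
The time \eqref{T0} satisfies
\begin{equation}\label{bound}
T_0\le\frac{\sqrt2}{f_0}\,\|a(0)-\bar a\|_{l^2}.
\end{equation}
If $a(t)$ is a solution of \eqref{model} on $[0,T]$ and $T>T_0$, then
\begin{equation}\label{diverge}
\int_0^T\|a(t)\|_{H^{5/6}}^2\,dt=\infty,
\end{equation}
and $\limsup_{t\to t^*}\|a(t)\|_{H^{5/6}}=\infty$ for some $t^*\in[0,T_0]$.
\end{thm}

\begin{proof}
We have $\|\bar a\|_{l^2}^2=\bar a_0^2/(1-2^{-5/3})\le2\bar a_0^2$ and
$\epsilon=f_0\bar a_0$. So \eqref{bound} is the Cauchy--Schwarz inequality
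applied to \eqref{T0}.

Summing \eqref{shell} over $0\le n<N$ and using \eqref{norm}, we get
\[
\frac3{2\bar a_0^2}\int_0^T\|a(t)\|_{H^{5/6}}^2\,dt\ge N(T-T_0)
\]
for every $N$, which proves \eqref{diverge}.

If the upper limit of the norm were finite at each point of $[0,T_0]$, then
by compactness the norm would be essentially bounded on $[0,T']$ for some
$T'\in(T_0,T]$. This contradicts \eqref{diverge} on $[0,T']$.
\end{proof}

Taking $f_0=\lambda^{-1/3}$ gives Theorem~\ref{t:CFP}, with $\sqrt2$ in place
of $2$. This proves (a) and (b). Statement (c) also follows, since for
nonnegative data \eqref{T0} gives
\begin{equation}\label{universal}
T_0\le\sum_{j=0}^\infty\tau_j
=\frac{2^{5/12}}{(1-2^{-5/3})\sqrt{f_0}}<\frac2{\sqrt{f_0}}.
\end{equation}

\begin{rem}
The equations were used only through the inequality \eqref{flux}. Hence
Theorems~\ref{t:shell} and~\ref{t:main} remain true, with the same $\bar a$
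and $T_0$, if forces $f_j\ge0$ are added to the equations with $j>0$.
\end{rem}

\begin{rem}\label{r:energy}
Although we did not need it, the stability estimate of \cite{CFP} is easily
recovered in these variables. By \eqref{usystem} and \eqref{flux},
\[
\frac12\frac d{dt}\sum_{j=0}^n\tau_j(u_j-1)^2
\le(u_0-F_{-1})+(F_n-u_n^2u_{n+1}).
\]
The first bracket equals $-\frac12-\frac12(u_0-1)^2$. If the solution is
regular on $[T_1,T_2]$, the second is uniformly bounded and tends to zero
pointwise as $n\to\infty$. By dominated convergence,
\[
\|a(T_2)-\bar a\|_{l^2}^2-\|a(T_1)-\bar a\|_{l^2}^2\le-\epsilon\,(T_2-T_1).
\]
So no solution is regular on $[0,T]$ when
$T>\epsilon^{-1}\|a(0)-\bar a\|_{l^2}^2$.

This inequality between squared norms is what the computation in
\cite[Theorem~5.1]{CFP} establishes, although the arXiv version states its
conclusion for the norms themselves. It yields the time bound of
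Theorem~\ref{t:CFP} when $\|a(0)-\bar a\|_{l^2}\le2$.
Theorem~\ref{t:main} shows that the bound holds as stated for all data.
\end{rem}

\section{Onsager's cascade and Kolmogorov's $5/3$ law}\label{s:kolm}

The number $\epsilon$ is the rate of energy input at the fixed point, and
$\bar a_n^2=2^{5/9}\epsilon^{2/3}(2^n)^{-5/3}$. In the original variables
\eqref{shell} therefore becomes
\[
\frac1T\int_0^T\big(a_n^2+2^{2/3}a_{n+1}^2\big)\,dt
\ge\Big(1-\frac{T_0}T\Big)\,2^{5/9}\epsilon^{2/3}(2^n)^{-5/3}.
\]
This is statement (d). It is a one-sided form of the Kolmogorov law that was
observed in \cite{CFP} for the fixed point. It holds for solutions of
arbitrary sign, over finite times, and in all shells at once.

Finally, $\tau_j=(\lambda^j\bar a_{j+1})^{-1}$ is the turnover time of the
$j$-th shell at the fixed point. Onsager argued that the cascade reaches
infinite frequency in finite time because the durations of its successive
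steps form a convergent series (see \cite{O} and the account in \cite{ES}).
For the model with nonnegative data, Theorem~\ref{t:main} and
\eqref{universal} make this precise: blow-up occurs no later than the sum of
the turnover times.

\end{document}
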